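\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\deriv}{\mathrm{d}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{assumption}{Assumption}

\title{A short proof of unique ergodicity for holomorphic foliations of $\mathbb{P}^3(\mathbb{C})$ with an invariant plane}
\author{Claude}
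\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lequen proved that a holomorphic foliation by curves of $\PP^3(\C)$ with hyperbolic singularities, an invariant plane and no invariant algebraic curve has only one directed positive harmonic current, up to a constant factor. We give a short proof, which shows that such a current has no mass outside the plane by testing it against two explicit families of functions. It uses no Brownian motion, Lyapunov exponents or linearisation. The argument works in every dimension, and in dimension $2$ it reproves a theorem of Dinh-Sibony.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivation}
A polynomial vector field on $\C^n$ defines a singular holomorphic foliation by curves of $\PP^n(\C)$, and for a generic vector field of given degree the hyperplane at infinity is invariant. The statistical behaviour of the leaves is described by the positive harmonic currents directed by the foliation. These are the counterpart of Garnett's harmonic measures \cite{Garnett}, and the foliation is called uniquely ergodic when they are all proportional.

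For $n=2$, Dinh-Sibony \cite{DS} found that generically all these currents are carried by the line at infinity, although the other leaves are dense. Lequen \cite{Lequen} obtained the corresponding result for $n=3$ by a different, probabilistic method. The purpose of this article is to derive both results from one elementary computation.

\subsection{Statement and related results}
The terminology is recalled in section \ref{sect:background}. We begin with the two-dimensional result which provides the current in Lequen's theorem.

\begin{thm}[Fornæss-Sibony \cite{FS}]\label{thm:FS}
A holomorphic foliation of $\PP^2(\C)$ whose singularities are all hyperbolic, and which has no invariant algebraic curve, directs exactly one positive harmonic current of mass $1$.
\end{thm}

This was extended to compact Kähler surfaces by Dinh-Nguyên-Sibony \cite{DNSKahler}. The statement that we reprove is the following.

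\begin{thm}[Lequen \cite{Lequen}]\label{thm:main}
Let $\F$ be a holomorphic foliation by curves of $\PP^3(\C)$ with finitely many singularities, all hyperbolic. Suppose that $\F$ leaves the plane at infinity $P$ invariant and has no invariant algebraic curve. Then $\F$ directs exactly one positive harmonic current of mass $1$, namely the extension by zero of the current that theorem \ref{thm:FS} associates to $\F|_P$.
\end{thm}

The only proof that we know of is the original one. It adapts the method of Deroin-Kleptsyn \cite{DK}: negativity of the Lyapunov exponents along $P$, contraction of the holonomy, and comparison of Brownian motions on nearby leaves. The singularities are controlled by Nguyên's integrability theorem \cite{NguyenI}. We use none of these ingredients, and deduce theorem \ref{thm:main} from the next result, which is no harder to prove for all $n$ than for $n=3$.

\begin{thm}\label{thm:general}
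Let $\F$ be a holomorphic foliation by curves of $\PP^n(\C)$, $n\geq 2$, with finitely many singularities, which leaves the hyperplane at infinity $P$ invariant. At a singularity lying in $P$, denote by $\lambda_1,\ldots,\lambda_{n-1}$ the eigenvalues tangent to $P$ and by $\lambda_0$ the normal eigenvalue. Suppose that at each such singularity
\begin{equation}\label{eq:hyp}
\lambda_0\neq 0\quad\text{and}\quad \lambda_j/\lambda_0\notin[0,\infty)\quad\text{for } j=1,\ldots,n-1.
\end{equation}
Then every positive harmonic current directed by $\F$ is the sum of one which is carried by $P$ and of a finite non-negative combination of currents of integration on invariant algebraic curves.
\end{thm}

Hyperbolic singularities satisfy \eqref{eq:hyp}. Theorem \ref{thm:FS} is not used in the proof of theorem \ref{thm:general}; as in \cite{Lequen}, it serves to identify the current inside $P$. Our argument concerns currents only, and does not give the additional results of \cite{Lequen} on individual Brownian paths.

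\subsection{Outline of proof}
Let $T$ be a directed positive harmonic current, and put $u=\log(1+\abs{z}^2)$ on $\C^n$. There are three steps.

\begin{itemize}
\item Testing $T$ against a concave function of $u$ shows that if $T$ has mass in $\C^n$, then the integral of $(1+u)^{-1}\,T\wedge i\partial u\wedge\dbar u$ over $\{u\leq R\}$ grows at least like $\log R$. Since $P$ is invariant, this growth can only come from the singularities in $P$.
\item Near such a singularity, take coordinates $(y,w)$ in which $P=\{w=0\}$ and $\{y=0\}$ is a separatrix. We test $T$ against a cut-off of
\[
f=c\log\Big(1+\frac bc\Big),\qquad b=-\log\big(\abs{y}^2+e^{-R}\big),\quad c=-\log\big(\abs{w}^2+e^{-R}\big).
\]
By \eqref{eq:hyp}, $f$ is superharmonic enough along the leaves to dominate the integrand above. The error due to the cut-off is of size $\log(1+b)$, which is $o(\log R)$ at every point off the separatrix. So the singularity contributes $o(\log R)$, unless $T$ gives mass to the separatrix.
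\item A leaf to which $T$ gives mass is algebraic.
\end{itemize}

The general plan, which is to measure the mass of $T$ by its behaviour along $P$ and then to study the singularities, is that of Dinh-Sibony \cite{DS}. They carry it out on surfaces, using tangent currents and the linear model of a singularity. The third step is taken from their article, and the first is a weighted form of the Lelong-Jensen formula (see Skoda \cite{Skoda}). The closest precedent for the second step is Nguyên's theorem on the vanishing of Lelong numbers at linearisable singularities \cite{NguyenIII}, proved by estimating Poisson kernels on the leaves. Truncated potentials were also used recently by Chen \cite{Chen}, to bound the Poincaré mass without linearising. What we believe to be new is the use of the function $f$, which removes the need to describe the leaves near a singularity.

\subsection{Organisation of the proof}
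Section \ref{sect:background} collects standard facts on harmonic currents, including the third step. Section \ref{sect:geometry} sets up coordinates near $P$. The second step is done in section \ref{sect:estimate}. Section \ref{sect:conclusion} contains the first step and the proofs of theorems \ref{thm:main} and \ref{thm:general}.

\section{Background}\label{sect:background}

\subsection{Notations}
We write $M=\PP^n(\C)=\C^n\cup P$ and $u(z)=\log(1+\abs{z}^2)$ for $z \in \C^n$. The Fubini-Study form $\omega$ is normalised by $\omega=\ddbar u$ on $\C^n$. The mass of a positive current $T$ of bidimension $(1,1)$ on a Borel set $B$ is $\int_B T\wedge\omega$. The hermitian product $\langle\cdot,\cdot\rangle$ is linear in its first variable. The notation $A\lesssim B$ means $A\leq CB$, where the constant $C$ depends neither on the point considered nor on the parameter $R$.

\subsection{Holomorphic foliations by curves}
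The foliation $\F$ is given locally by holomorphic vector fields $X$, unique up to non-vanishing holomorphic factors. Their zeroes form the singular set $S$, which we assume finite. The complement of $S$ is covered by flow boxes $D\times\Sigma$, where $D$ is a disc, in which the leaves are unions of at most countably many plaques $D\times\{t\}$. We always take flow boxes whose coordinates extend to a neighbourhood of their closure.

The eigenvalues at $p\in S$ are those of $\deriv X_p$. The singularity is \emph{hyperbolic} if they are non-zero and the quotient of any two of them is not real. A subvariety is \emph{invariant} if the vector fields $X$ are tangent to it. If $P$ is invariant and $p\in S\cap P$, then $\deriv X_p$ acts on $T_pP$ and on $T_pM/T_pP$; this defines the tangent and normal eigenvalues.

\subsection{Harmonic currents}
A \emph{positive harmonic current directed by $\F$}, or harmonic current for short, is a positive continuous linear form $T$ on the leafwise $(1,1)$-forms with compact support in $M\setminus S$, such that $\partial\dbar T=0$. Equivalently \cite[propositions 2.1--2.3]{DNSHeat}, it is a current on $M\setminus S$ which in each flow box has the form
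\begin{equation}\label{eq:plaques}
T=\int_\Sigma h_t\,[D\times\{t\}]\,\deriv m(t),
\end{equation}
where $m$ is a positive measure and the $h_t$ are non-negative harmonic functions on $D$. We need the following standard extension theorem, in which no foliation is involved; see also \cite[section 2]{NguyenIII}.

\begin{thm}\label{thm:extension}
Let $T$ be a positive current of bidimension $(1,1)$ on $M\setminus S$, with $S$ finite.
\begin{enumerate}
\item If $\partial\dbar T=0$, then $T$ has finite mass \cite[theorem 5.6]{AB}.
\item If $T$ has finite mass and $\ddbar T\leq 0$ on $M\setminus S$, then its extension by zero satisfies $\partial\dbar T=0$ on $M$ \cite[lemma 2.5]{DNSHeat}.
\end{enumerate}
\end{thm}

So a harmonic current $T$ has finite mass, gives no mass to $S$, and satisfies
\begin{equation}\label{eq:test}
\int_M T\wedge\ddbar\varphi=0\qquad\text{for every }\varphi\in \mathrm{C}^\infty(M).
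\end{equation}

Suppose that $X$ defines $\F$ on an open set $U$. On each plaque, the complex time $\zeta$ of $X$ is defined up to an additive constant. Hence $\mu:=T\wedge i\,\deriv\zeta\wedge\deriv\overline{\zeta}$ is a well-defined positive measure on $U\setminus S$, finite on compact subsets of $U\setminus S$. Write $\Delta:=X\overline{X}$. By \eqref{eq:plaques}, for a smooth real function $\varphi$,
\begin{equation}\label{eq:mu}
T\wedge i\partial\varphi\wedge\dbar\varphi=\abs{X\varphi}^2\mu,\qquad T\wedge\ddbar\varphi=(\Delta\varphi)\,\mu .
\end{equation}
Near a regular point, the measures $\mu$ and $T\wedge\omega$ are comparable.

\subsection{Mass on a leaf}
The next lemma and its proof come from Dinh-Sibony \cite[section 2]{DS}, where they are written for surfaces. Much more general statements are now available \cite{DNN}, but we do not need them.

\begin{lem}\label{lem:leaf}
If a harmonic current $T$ gives mass to a leaf $L$, then $\overline{L}$ is an invariant algebraic curve and the restriction $\mathbf{1}_LT$ is a multiple of $[\overline{L}]$.
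\end{lem}

\begin{proof}
By \eqref{eq:plaques}, $\mathbf{1}_LT=h[L]$ for a non-negative harmonic function $h$ on $L$, which is not identically zero. The positive current $T':=\frac{h}{1+h}[L]$ is bounded above by $T$, so it has finite mass. Summing over the plaques of $L$ in each flow box, we get
\[
\ddbar T'=-\frac{2}{(1+h)^3}\,i\partial h\wedge\dbar h\wedge[L]\leq0\qquad\text{on } M\setminus S.
\]
By theorem \ref{thm:extension} this measure vanishes. So $h$ is a positive constant, and $L$ has finite area. The plaques of a flow box have areas bounded away from zero, so only finitely many of them lie in $L$. Thus $L$ is a closed analytic curve in $M\setminus S$, and $\overline{L}$ is algebraic by the theorems of Remmert-Stein and Chow.
\end{proof}

\section{Geometry of the foliation near the hyperplane}\label{sect:geometry}

\begin{assumption}
From now on, $\F$ satisfies the hypotheses of theorem \ref{thm:general}.
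\end{assumption}

Let $w$ be a local coordinate such that $P=\{w=0\}$. Invariance of $P$ means that $Xw=\gamma w$ for a holomorphic function $\gamma$. The function $u+\log\abs{w}^2$ extends smoothly across $P$, and $X\log\abs{w}^2=\gamma$. Therefore
\begin{equation}\label{eq:gradient}
\text{$u+\log\abs{w}^2$ and $Xu$ are bounded near every point of $P$, singular or not.}
\end{equation}

At a singularity, all that we need is to straighten one separatrix.

\begin{lem}\label{lem:model}
Let $p\in S\cap P$. There are coordinates $(y,w)\in\C^{n-1}\times\C$ centred at $p$, on a neighbourhood $U=\{\abs{y}<r,\abs{w}<r\}$ with $r\leq 1/4$, in which $P=\{w=0\}$ and $\F$ is defined by a vector field $X$ such that
\[
Xw=w,\qquad Xy=Ay.
\]
Here $A=A(y,w)$ is a bounded holomorphic matrix, and for some $\eps>0$ we have on $U$
\begin{equation}\label{eq:gap}
\abs{Ay-\tau y}\geq\eps(1+\tau)\abs{y}\qquad\text{for every real }\tau\geq0.
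\end{equation}
\end{lem}

\begin{proof}
Start with any coordinates centred at $p$ in which $P=\{w=0\}$. As $\gamma(p)=\lambda_0\neq0$, we may divide $X$ by $\gamma$. Then $Xw=w$ and $Xy=F(y,w)$, where $F(0,0)=0$ and $\Lambda:=\partial_yF(0,0)$ has eigenvalues $\lambda_j/\lambda_0$.

The Briot-Bouquet theorem \cite[chapter 4]{IKSY} states that if no eigenvalue of $\Lambda$ is a positive integer, the system $w\psi'(w)=F(\psi(w),w)$ has a holomorphic solution near $0$ with $\psi(0)=0$. It applies here by \eqref{eq:hyp}. We have
\[
X\big(y-\psi(w)\big)=F(y,w)-F(\psi(w),w)=A\cdot\big(y-\psi(w)\big)
\]
for a holomorphic matrix $A$ equal to $\Lambda$ at $p$, and we take $y-\psi(w)$ as the new coordinate $y$.

By \eqref{eq:hyp}, the matrices $(\Lambda-\tau I)/(1+\tau)$ for $\tau\geq0$, together with their limit $-I$, form a compact set of invertible matrices. So there is $\eps>0$ such that $\abs{\Lambda y-\tau y}\geq2\eps(1+\tau)\abs{y}$ for all $y$ and all $\tau\geq0$. It remains to choose $r$ so small that $\norm{A-\Lambda}\leq\eps$ on $U$.
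\end{proof}

The point $p$ is the only singularity in $U$. The punctured disc $Z_p:=\{y=0,\ 0<\abs{w}<r\}$ is contained in a leaf; we call it the \emph{transverse separatrix}. We also put $U_p':=\{\abs{y}<r/2,\abs{w}<r/2\}$.

\section{The estimate near a singularity}\label{sect:estimate}

In this section we fix $p\in S\cap P$ and use the coordinates and vector field of lemma \ref{lem:model}. We write $v:=-\log\abs{w}^2$. Our aim is the following proposition.

\begin{prop}\label{prop:local}
Let $T$ be a harmonic current which gives no mass to $Z_p$, and let $\mu$ be the measure associated to $T$ and $X$. Then
\[
I_p(R):=\int_{U_p'\cap\{v\leq R\}}\frac{\deriv\mu}{v}=o(\log R)\qquad\text{as }R\to\infty.
\]
\end{prop}

For $R\geq3$, let $\delta=e^{-R}$ and define on $U$
\[
b=-\log(\abs{y}^2+\delta),\qquad c=-\log(\abs{w}^2+\delta),\qquad f=c\log\Big(1+\frac bc\Big).
\]
These functions are smooth on all of $U$, and $1\leq b,c\leq R$.

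\begin{lem}\label{lem:test}
The following estimates hold uniformly in $R$.
\begin{enumerate}
\item We have $-\Delta f\geq0$ on $U$, and $-\Delta f\gtrsim 1/v$ on $U\cap\{v\leq R\}$.
\item On any fixed compact set $K\subset U\setminus\{p\}$, we have $f+\abs{Xf}\lesssim\log(1+b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho=\abs{y}^2+\delta$ and $s=\abs{w}^2/(\abs{w}^2+\delta)\in[0,1]$. From $Xy=Ay$ and $Xw=w$ we get
\begin{equation}\label{eq:bc}
Xb=-\frac{\langle Ay,y\rangle}{\rho},\qquad -\Delta b=\frac{\abs{Ay}^2}{\rho}-\abs{Xb}^2,\qquad Xc=-s,\qquad -\Delta c=s(1-s).
\end{equation}
In particular $-\Delta c\geq0$, and $-\Delta b\geq0$ by the Cauchy-Schwarz inequality.

Put $t=b/c$. As a function of $(b,c)$, $f$ has partial derivatives
\[
f_b=\frac1{1+t},\qquad f_c=\log(1+t)-\frac{t}{1+t}\in[0,\log(1+t)],
\]
and Hessian $-(\deriv b-t\,\deriv c)^2/\big(c(1+t)^2\big)$. With $\tau:=ts\geq0$, the chain rule gives
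\[
-\Delta f=f_b\cdot(-\Delta b)+f_c\cdot(-\Delta c)+\frac{\abs{Xb+\tau}^2}{c(1+t)^2}.
\]
We drop the middle term, which is non-negative, and use $f_b\geq 1/\big(c(1+t)^2\big)$. Expanding the square with \eqref{eq:bc}, we obtain
\begin{equation}\label{eq:key}
-\Delta f\geq\frac{-\Delta b+\abs{Xb+\tau}^2}{c(1+t)^2}=\frac1c\cdot\frac{\abs{Ay-\tau y}^2+\tau^2\delta}{(1+t)^2\,(\abs{y}^2+\delta)}\geq 0.
\end{equation}
Now suppose that $v\leq R$, that is, $\abs{w}^2\geq\delta$. Then $\tau\geq t/2$, and there are two cases.
\begin{itemize}
\item If $\abs{y}^2\geq\delta$, then by \eqref{eq:gap} the last quotient in \eqref{eq:key} is at least
\[
\frac{\eps^2(1+\tau)^2}{2(1+t)^2}\geq\frac{\eps^2}{8}.
\]
\item If $\abs{y}^2<\delta$, then $\abs{y}<\abs{w}$, so $t\geq1$ and $\tau\geq(1+t)/4$. The same quotient is at least
\[
\frac{\tau^2}{2(1+t)^2}\geq\frac1{32}.
\]
\end{itemize}
Since $c\leq v$, this proves (1).

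For (2), note that $1\leq b$ and $t\leq b$. By \eqref{eq:bc}, $\abs{Xb}\lesssim1$ and $\abs{Xc}\leq1$, so
\[
\abs{Xf}\leq f_b\abs{Xb}+f_c\abs{Xc}\lesssim\log(1+b).
\]
On $K$, $\max(\abs{y},\abs{w})$ is bounded away from zero, so $\min(b,c)\lesssim1$. As $f\leq b$ and $f\leq c\log(1+b)$, we get $f\lesssim\log(1+b)$ on $K$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:local}]
Fix a smooth function $\chi\geq0$ with compact support in $U$, equal to $1$ on $U_p'$. The set $K:=\operatorname{supp}\chi\setminus U_p'$ is compact in $U\setminus\{p\}$, so $\mu(K)<\infty$. Applying \eqref{eq:test} to $\chi f$ and using \eqref{eq:mu}, we find
\[
\int\chi\cdot(-\Delta f)\,\deriv\mu=\int_K\Big(f\,\Delta\chi+2\operatorname{Re}\big(Xf\cdot\overline{X\chi}\big)\Big)\deriv\mu.
\]
We bound the left-hand side from below and the right-hand side from above by lemma \ref{lem:test}. This gives
\[
\frac{I_p(R)}{\log R}\lesssim\int_K\frac{\log(1+b)}{\log R}\,\deriv\mu.
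\]
The last integrand is at most $2$, because $b\leq R$. It tends to $0$ as $R\to\infty$ at each point where $y\neq0$, because $b\leq-\log\abs{y}^2$. Finally $K\cap\{y=0\}$ is contained in $Z_p$, which has $\mu$-measure zero. The result follows by dominated convergence.
\end{proof}

\section{Conclusion of the proof}\label{sect:conclusion}

\subsection{The mass outside the hyperplane}

\begin{lem}\label{lem:jensen}
Every harmonic current $T$ satisfies
\[
\int_{\C^n}T\wedge\omega\leq\liminf_{R\to\infty}\frac{J(R)}{\log R},\qquad\text{where}\quad J(R):=\int_{\{u\leq R\}}\frac{T\wedge i\partial u\wedge\dbar u}{1+u}.
\]
\end{lem}

\begin{proof}
Fix a smooth function $\kappa\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Let $G_R$ be a function on $[0,\infty)$ with derivative
\[
G_R'(x)=\int_x^\infty\frac{\kappa(\xi/R)}{1+\xi}\,\deriv\xi.
\]
It is constant on $[R,\infty)$, so $G_R(u)$ extends to a smooth function on $M$ which is constant near $P$. Since $\ddbar u=\omega$, equation \eqref{eq:test} gives
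\[
\int_{\C^n}G_R'(u)\,T\wedge\omega=\int_{\C^n}\frac{\kappa(u/R)}{1+u}\,T\wedge i\partial u\wedge\dbar u\leq J(R).
\]
We have $G_R'\geq0$, and $G_R'(x)/\log R\to1$ for each $x$ as $R\to\infty$. We conclude by Fatou's lemma.
\end{proof}

\begin{prop}\label{prop:global}
A harmonic current $T$ which gives no mass to the transverse separatrices $Z_p$, $p\in S\cap P$, gives no mass to $\C^n$.
\end{prop}

\begin{proof}
By lemma \ref{lem:jensen}, it suffices to show that $J(R)=o(\log R)$. Let $N$ be the union of the $U_p'$ for $p\in S\cap P$.

Each point $q$ of the compact set $M\setminus N$ has a neighbourhood $V$ such that
\[
T\wedge i\partial u\wedge\dbar u\lesssim T\wedge\omega\qquad\text{on }V\cap\C^n.
\]
If $q\in\C^n$, this holds because $u$ is smooth near $q$. If $q\in P$, then $q$ is a regular point, and it follows from \eqref{eq:mu} and \eqref{eq:gradient}. As $T$ has finite mass, the contribution of $M\setminus N$ to $J(R)$ is bounded.

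On $U_p'\cap\C^n$, \eqref{eq:gradient} gives a constant $C\geq1$ such that $\abs{Xu}\leq C$ and $v\leq u+C\leq C(1+u)$. By \eqref{eq:mu}, the contribution of $U_p'$ to $J(R)$ is therefore at most $C^3I_p(R+C)$. This is $o(\log R)$ by proposition \ref{prop:local}.
\end{proof}

\subsection{Proof of theorems \ref{thm:main} and \ref{thm:general}}

\begin{proof}[Proof of theorem \ref{thm:general}]
Let $T$ be a harmonic current. Among the finitely many leaves which contain a transverse separatrix, let $L_1,\ldots,L_k$ be those to which $T$ gives mass. By lemma \ref{lem:leaf}, each $\overline{L_j}$ is an invariant algebraic curve and $\mathbf{1}_{L_j}T=a_j[\overline{L_j}]$ with $a_j>0$. The current $T-\sum_ja_j[\overline{L_j}]$ is again of the form \eqref{eq:plaques}, and it gives no mass to the $Z_p$. By proposition \ref{prop:global}, it is carried by $P$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
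Hyperbolicity implies \eqref{eq:hyp}, and there is no invariant algebraic curve. So by theorem \ref{thm:general}, every harmonic current directed by $\F$ is carried by $P$. In a flow box, $P$ is a union of plaques. Hence \eqref{eq:plaques} shows that the harmonic currents directed by $\F$ and carried by $P$ are exactly the extensions by zero of the harmonic currents directed by $\F|_P$.

The singularities of $\F|_P$ are the points of $S\cap P$. They are hyperbolic, since their eigenvalues are among those of $\F$. An algebraic curve invariant by $\F|_P$ would be invariant by $\F$, so there is none. Theorem \ref{thm:FS} therefore applies to $\F|_P$, and gives both existence and uniqueness.
\end{proof}

\begin{rem}
Let $n=2$, and suppose that the singularities are hyperbolic and that the line $P$ is the only invariant algebraic curve. By theorem \ref{thm:general}, every harmonic current is carried by the leaf $P\setminus S$, so it is a multiple of $[P]$ by lemma \ref{lem:leaf}. This is the theorem of Dinh-Sibony \cite[theorem 1.1]{DS}.
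\end{rem}

\end{document}
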